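\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\emin}{\check{\eta}}
\newcommand{\emax}{\hat{\eta}}

\title{The Benjamin--Lighthill conjecture for steady waves on a compressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady waves, compressible Euler equations, vorticity, flow force, solitary waves}

\begin{document}

\begin{abstract}
We establish the Benjamin--Lighthill inequalities for subsonic two-dimensional steady gravity waves on a barotropic fluid with vorticity, and we find all flows for which they become equalities. Neither the amplitude nor the compressibility has to be small, and the wave need not be periodic or symmetric. It follows that bores and subcritical solitary waves do not exist: a nontrivial wave whose surface levels out in one direction is a symmetric, monotone, supercritical solitary wave of elevation. For irrotational solitary waves we show that the Froude number lies between $1$ and $\sqrt2$ for every equation of state in our class.
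\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two-dimensional steady gravity waves on a layer of compressible fluid above a flat bed. We ask which values the flow force of such a wave can take, and which streams can carry a solitary wave. For an incompressible fluid the first question was raised by Benjamin and Lighthill \cite{BL}. They conjectured that
\begin{equation}\label{BL}
\FF_-\le \FF\le \FF_+,
\end{equation}
where $\FF$ is the flow force of the wave, and $\FF_-$ and $\FF_+$ are those of the supercritical and subcritical streams having the same mass flux and Bernoulli constant. For periodic irrotational waves the lower bound is due to Keady and Norbury \cite{KN} and the upper bound to Benjamin \cite{B95}. Near-critical waves of arbitrary form were treated by Kozlov and Kuznetsov \cite{KK} and, with vorticity, by Kozlov, Kuznetsov and Lokharu \cite{KKL17}. Lokharu \cite{L} then proved \eqref{BL}, with its cases of equality, for all unidirectional incompressible waves for which both streams exist.

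The second question is tied to the cases of equality, since a solitary wave has the flow force of the stream that carries it. In the incompressible theory, Kozlov, Lokharu and Wheeler \cite{KLW} showed that this stream is always supercritical. The wave is then symmetric and monotone by results of Craig and Sternberg \cite{CS} and Hur \cite{Hur}. Without vorticity its Froude number is less than $\sqrt2$, as found by Starr \cite{Starr}; see \cite{KP}, and \cite{LW} for a better constant.

The compressibility of sea water has long been included in linear and weakly nonlinear theories, for instance in \cite{LH}, but the study of exact steady waves is recent. Ramadan and Walsh \cite{RW} constructed irrotational isentropic waves, among them solitary waves obtained by perturbing nondegenerate incompressible ones. To our knowledge, both questions above have remained open for every fluid that is not incompressible. The existing proofs make essential use of constant density. They rest either on harmonic functions or on the fact that a vertical translate of a flow again solves the equation for the stream function. Neither is available for a compressible fluid under gravity. In addition, the supercritical stream may be supersonic even though the wave is subsonic.

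We answer both questions for subsonic waves, for a class of equations of state that includes the Tait, isothermal and incompressible laws. We prove \eqref{BL}, locate the surface relative to the two conjugate depths, and describe the solitary waves. For irrotational flows the only restriction on the speed is that it stay below the local speed of sound. For rotational flows we also require certain comparison velocities to be subsonic; see \eqref{S2}. Flows with supersonic regions are not considered. For constant density we recover the theorem of \cite{L}, without its restriction on the Bernoulli constant.

Our main tool is a compressible counterpart of the flow force flux function of \cite{KLW}. As in \cite{L}, we apply the maximum principle to a one-parameter family of such functions. The family is available because, in any shear flow of a barotropic fluid, the sum of the enthalpy and the height is constant. We choose its parameter so that the gradient of the flux function vanishes at a given crest, trough or point of the bed. Hopf's lemma then gives a strict inequality for $\FF$ at each such point (Proposition \ref{p:point}), and \eqref{BL} follows from these local inequalities.

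\section{Statement of the problem}

We describe the state of the fluid by its specific enthalpy $b$, normalized to vanish at atmospheric pressure. The excess of the pressure over the atmospheric one is a function $P(b)$ with $P(0)=0$, and the density is $\rho(b)=P'(b)$. We put
\[
k(b)=\frac{\rho'(b)}{\rho(b)},\qquad \Pi(b)=\int_0^bP(t)\,dt,
\]
so that $k^{-1/2}$ is the speed of sound. Throughout, $\rho$ is a positive $C^3$ function on an interval $I=(b_v,\infty)$, where $-\infty\le b_v<0$, and
\begin{equation}\label{eos}
k\ge0,\qquad k \text{ is nonincreasing}.
\end{equation}
This holds when $P=K(\rho^n-\rho(0)^n)$ with $K>0$ and $n\ge1$. It also holds for an incompressible fluid, where $k=0$.

We use a frame moving with the wave and units in which the gravitational acceleration is one. The fluid fills $D=\{0<y<\eta(x)\}$, and its relative velocity $\uu=(u,v)$ satisfies
\begin{subequations}\label{euler}
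\begin{alignat}{2}
\operatorname{div}(\rho\uu)=0,\qquad (\uu\cdot\nabla)\uu+\nabla(b+y)&=0&\qquad&\text{in } D,\\
v&=0&&\text{on } y=0,\\
v=u\eta',\qquad b&=0&&\text{on } y=\eta(x).
\end{alignat}
\end{subequations}
Here and below $\rho$, $P$ and $k$ are evaluated at $b$ unless another argument is shown. We write
\[
q=|\uu|,\qquad \emin=\inf\eta,\qquad \emax=\sup\eta .
\]
We assume that $u,v,b\in C^{1,\gamma}(\overline D)$ and $\eta\in C^{2,\gamma}(\R)$ for some $\gamma\in(0,1)$, with finite norms. We also assume that $\emin>0$, $\inf u>0$ and $b\ge b_*$ for some $b_*\in I$.

The stream function is defined by $\nabla\psi=\rho(-v,u)$ and $\psi(x,0)=0$. On the surface it equals the mass flux $Q>0$. Bernoulli's law reads
\begin{equation}\label{bern}
\tfrac12q^2+b+y=B(\psi),\qquad u_y-v_x=\rho B'(\psi),
\end{equation}
where the second relation follows by differentiating the first. The function $B\in C^2[0,Q]$ is arbitrary, and it is constant exactly for irrotational flows. We set
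\[
r=B(Q),\qquad d_0=\min B .
\]
The balance of horizontal momentum, $(P+\rho u^2)_x+(\rho uv)_y=0$, shows that the flow force
\[
\FF=\int_0^{\eta(x)}(P+\rho u^2)\,dy
\]
is independent of $x$.

With $k_*=k(b_*)$, we call the flow \emph{subsonic} if
\begin{gather}
\sup_D kq^2<1,\label{S1}\\
2k_*\bigl(\max B-\min\{\emin,d_0\}\bigr)<1.\label{S2}
\end{gather}
Condition \eqref{S2} keeps the comparison velocities \eqref{U} below the speed of sound. For irrotational flows it is a consequence of \eqref{S1}, as shown in Lemma \ref{l:irrot}. For incompressible flows both conditions are void. From now on a \emph{solution} means a subsonic solution of \eqref{euler} with the properties listed above.

\subsection{Stream solutions}

A stream is a flow with $v=0$ and constant depth $d$. For a stream $b=d-y$ and $u=U(\psi;d)$, where
\begin{equation}\label{U}
U(s;d)=\sqrt{2(B(s)-d)},\qquad d<d_0 .
\end{equation}
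Integration of $\psi_y=\rho u$ gives
\begin{equation}\label{stream}
\int_0^{\psi}\frac{ds}{U(s;d)}=P(d)-P(d-y).
\end{equation}
As Keady and Norbury \cite{KN} did for constant density, we introduce a flow force function:
\[
\sigma(d)=\int_0^QU(s;d)\,ds+\Pi(d),\qquad \sigma'(d)=P(d)-T(d),\qquad T(d)=\int_0^Q\frac{ds}{U(s;d)} .
\]
By \eqref{stream}, the depths of the streams with the given $Q$ and $B$ are the zeros of $\sigma'$ in $(0,d_0)$. The flow force of such a stream is $\sigma(d)$. Its Froude number $F$ is defined by
\[
F^{-2}=\frac1{\rho(d)}\int_0^Q\frac{ds}{U(s;d)^3}.
\]
The stream is supercritical if $F>1$, that is $\sigma''(d)>0$, and subcritical if $F<1$. An irrotational stream of speed $c$ has $Q=cP(d)$, and so
\[
F^2=c^2/\ell,\qquad \ell=P(d)/\rho(d).
\]
For an incompressible fluid $\ell=d$.

\begin{lemma}\label{l:sigma}
The function $\log(P/T)$ is strictly concave on $(0,d_0)$.
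\end{lemma}

\begin{proof}
By \eqref{eos} we have $k(d)P(d)\le\int_0^dk\rho\,dt<\rho(d)$. Hence $(\log P)''=\rho(kP-\rho)/P^2<0$. Further, $T'=\int U^{-3}ds$ and $T''=3\int U^{-5}ds$, so $TT''\ge (T')^2$ by the Cauchy--Schwarz inequality.
\end{proof}

Since $P(0)=0$, the set $\{d\in(0,d_0):\sigma'(d)\ge0\}$ is therefore either empty or an interval with endpoints $0<d_-\le d_+\le d_0$. We shall see that it is not empty if a solution exists. The function $\sigma$ extends continuously to $d_0$, and we put
\[
\FF_\pm=\sigma(d_\pm).
\]
It decreases strictly on $(0,d_-]$, increases strictly on $[d_-,d_+]$ and decreases strictly on $[d_+,d_0]$.

If $d_-<d_+$, then $d_-$ is the depth of a supercritical stream. If also $d_+<d_0$, then $d_+$ is the depth of the conjugate subcritical stream. The inequality $d_+<d_0$ always holds in the irrotational case, because there $T(d)\to\infty$ as $d\to d_0$. We do not assume it in general, and we do not assume that the stream of depth $d_-$ is subsonic.

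\subsection{Formulation of the main results}

Every stream has $\FF=\FF_-$ or $\FF=\FF_+$. All other solutions are covered by the following theorem.

\begin{theorem}\label{t:BL}
Consider a solution which is not a stream. Then the depths $d_\pm$ are defined, $d_-<d_+$, and the following statements hold.
\begin{itemize}
\item[(i)] $\FF_-\le\FF<\FF_+$.
\item[(ii)] $\eta(x)>d_-$ for all $x$, and $\emin<d_+\le\emax$. The last inequality is strict if $d_+<d_0$.
\item[(iii)] These four properties are equivalent: $\FF=\FF_-$; $\emin=d_-$; $\eta$ has a limit as $x\to+\infty$ or as $x\to-\infty$; $\eta(x)\to d_-$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

We call a solution with the properties in (iii) a solitary wave. The theorem shows that there are no bores, and that no solitary wave is carried by a critical or subcritical stream.

\begin{theorem}\label{t:sol}
After a horizontal translation, a solitary wave is symmetric: $u$, $b$ and $\eta$ are even in $x$ and $v$ is odd. Moreover, $\eta'(x)<0$ for $x>0$, and $v<0$ for $x>0$, $y>0$.
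\end{theorem}

\begin{corollary}\label{c:froude}
An irrotational solitary wave of amplitude $a=\emax-d_-$ satisfies
\[
1<F^2\le1+\frac a\ell<2,
\]
where $F$ and $\ell$ refer to the stream of depth $d_-$.
\end{corollary}

\section{Preliminaries}

\subsection{Limit solutions}

Let $x_j$ be any real sequence. After the domain is flattened, a subsequence of the translates of a solution by $x_j$ converges locally, in $C^1$ for $(u,v,b)$ and in $C^2$ for $\eta$. The limit solves \eqref{euler} with the same $Q$, $B$ and $\FF$. It obeys the same bounds, and its surface lies between $\emin$ and $\emax$. In particular it is subsonic with the same $b_*$. We call it a \emph{limit solution}.

By \eqref{S1}, the operator
\[
\LL=\Delta-k\,(u^2\partial_x^2+2uv\,\partial_x\partial_y+v^2\partial_y^2)
\]
is uniformly elliptic. We shall use the continuity equation in the form
\begin{equation}\label{div}
\operatorname{div}\uu=-k\,\uu\cdot\nabla b .
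\end{equation}

\begin{lemma}\label{l:irrot}
An irrotational flow satisfying \eqref{S1} has $b\ge0$, and it satisfies \eqref{S2} with $b_*=0$.
\end{lemma}

\begin{proof}
The velocity potential solves $\LL\phi=kv$, so it is of class $C^3$ in $D$ by Schauder theory. Taking the divergence of the momentum equation and using \eqref{div}, we get $\LL b+\beta\cdot\nabla b=-|D^2\phi|^2\le0$ with a bounded vector $\beta$.

Suppose that $\inf b<0$. For some limit solution, whose construction does not need \eqref{S2}, this infimum is attained. It is not attained on the surface, where $b=0$, nor on the bed, where $b_y=-1$. An interior minimum would make $b$ constant. Hence $b\ge0$. Finally, $\max B=d_0=r>\emin$, and $2(r-\emin)$ is the supremum of $q^2$ over the surface. So \eqref{S2} is \eqref{S1} restricted to the surface.
\end{proof}

\subsection{Flow force flux functions}

Note that $b_*\le0$. The values of $\rho$ below $b_*$ affect neither the solution nor $\sigma$ on $(0,d_0)$. We redefine them by
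\[
\rho(b)=\rho(b_*)e^{k_*(b-b_*)},\qquad b<b_* .
\]
Then $\rho\in C^{1,1}_{\rm loc}(\R)$, condition \eqref{eos} is preserved, and $k\le k_*$ on $\R$. The function $\Pi$ is now defined on $\R$ and is positive except at zero.

We call $d$ \emph{admissible} if $d<d_0$ and $2k_*(\max B-d)<1$. By \eqref{S2}, every $d\in[\emin,d_0)$ is admissible, and so is every $d$ slightly less than $\min\{\emin,d_0\}$. For admissible $d$ we define two bounded functions in $C^2(\overline D)$:
\begin{align*}
\Phi(x,y)&=\int_0^y\bigl[(P+\rho u^2)(x,t)-P(d-t)\bigr]\,dt-\int_0^{\psi(x,y)}U(s;d)\,ds,\\
\Theta(x,y)&=\int_0^{\psi(x,y)}\frac{ds}{U(s;d)}-P(d)+P(d-y).
\end{align*}
For constant density, $\Phi$ is one half of the flux function of \cite{KLW,L}. The function $\Theta=\partial_d\Phi$ takes the place of the difference between a flow and a stream. Both functions vanish on the bed, while
\begin{equation}\label{top}
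\Phi=\FF-\sigma(d)+\Pi(d-\eta),\qquad \Theta=-\sigma'(d)+P(d-\eta)\qquad\text{on } y=\eta .
\end{equation}
We abbreviate $U=U(\psi;d)$ and $w=u-U$. By \eqref{bern},
\begin{equation}\label{delta}
d-y=b+\delta,\qquad \delta=\tfrac12(q^2-U^2)=uw+\tfrac12(v^2-w^2).
\end{equation}
The momentum balance then gives
\begin{equation}\label{grad}
\begin{aligned}
\Phi_x&=-\rho vw,&\qquad \Phi_y&=P(b)-P(b+\delta)+\rho uw,\\
\Theta_x&=-\rho v/U,& \Theta_y&=\rho u/U-\rho(b+\delta).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:grad}
At a point of $\overline D$ where $v=0$, we have $\Phi_y\ge0$, and $\Theta_y$ has the sign of $w$. Each of $\nabla\Phi$ and $\nabla\Theta$ vanishes exactly at the points where $v=w=0$.
\end{lemma}

\begin{proof}
At a point where $v=0$, put $e=B(\psi)-y$ and $j(z)=z\rho(e-z^2/2)$. Then $j'=\rho(1-kz^2)$, with $\rho$ and $k$ evaluated at $e-z^2/2$. This is positive for $0<z\le u$ by \eqref{eos} and \eqref{S1}. It is positive for $0<z\le U$ because $k\le k_*$ and $d$ is admissible. Hence $j$ increases strictly between $u$ and $U$. By \eqref{grad},
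\[
U\Theta_y=j(u)-j(U),\qquad \Phi_y=\int_U^u\bigl(j(u)-j(z)\bigr)\,dz .
\]
This proves the first assertion, and it shows that neither derivative vanishes if $v=0$ and $w\neq0$. If $v\ne0$, then $\Theta_x\ne0$. In that case either $\Phi_x\ne0$, or $w=0$ and $\Phi_y=P(b)-P(b+v^2/2)<0$.
\end{proof}

\begin{proposition}\label{p:pde}
Each of the functions $f=\Phi$ and $f=\Theta$ solves an equation $\LL f+\beta\cdot\nabla f=0$ in which $\beta$ is locally bounded in $\overline D$.
\end{proposition}

\begin{proof}
Write $\LL=A_{ij}\partial_i\partial_j$, where $A=\mathrm{Id}-k\,\uu\otimes\uu$. Since $\uu\cdot\nabla\psi=0$, we have $A\nabla\psi=\nabla\psi$. Differentiating the same relation along $\uu$ and using the momentum equation, we get $\uu\cdot D^2\psi\,\uu=\nabla b\cdot\nabla\psi+\rho u$. Also $\Delta\psi=\rho^2B'+k\nabla b\cdot\nabla\psi$ by \eqref{bern}. Hence
\begin{equation}\label{Lpsi}
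\LL\psi=\rho^2B'-k\rho u .
\end{equation}
The function $G=\int_0^y(P+\rho u^2)\,dt$ has gradient $u\nabla\psi+(0,P)$. By \eqref{div} and the vertical momentum equation,
\begin{align*}
\LL G&=u\LL\psi+\nabla u\cdot\nabla\psi+\rho\,(b_y+v\operatorname{div}\uu)\\
&=u\LL\psi+\rho u(u_y-v_x)-\rho=u\LL\psi+\rho^2uB'-\rho .
\end{align*}
Since $\partial_sU=B'/U$, it follows that
\begin{align*}
\LL\Phi&=-\frac{\rho^2B'}{U}(w^2+v^2)+\rho(b+\delta)-\rho-k\rho uw-kv^2\rho(b+\delta),\\
\LL\Theta&=-\frac{2\rho^2B'}{U^3}\,\delta-\frac{k\rho u}{U}+(1-kv^2)\rho'(b+\delta).
\end{align*}
Put $\xi=(w,v)$. Since $\rho'=k\rho$ is locally Lipschitz, \eqref{delta} gives $\LL\Phi=O(|\xi|^2)$ and $\LL\Theta=O(|\xi|)$. On the other hand, Taylor expansion in \eqref{grad} yields
\[
\Phi_y=\frac\rho2\bigl((1-ku^2)w^2-v^2\bigr)+O(|\xi|^3),\qquad \Theta_y=\frac\rho U(1-ku^2)w+O(|\xi|^2).
\]
Together with the formulas for $\Phi_x$ and $\Theta_x$, this shows that $|\xi|^2\le C|\nabla\Phi|$ and $|\xi|\le C|\nabla\Theta|$ near any point where $\xi=0$. At all other points the gradients are nonzero by Lemma \ref{l:grad}. Thus $|\LL f|\le C|\nabla f|$ locally in $\overline D$. We take $\beta=-(\LL f)\nabla f/|\nabla f|^2$ where $\nabla f\ne0$, and $\beta=0$ elsewhere.
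\end{proof}

Consequently the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT} apply to $\Phi$ and $\Theta$. We use them in the following form.

\begin{lemma}\label{l:max}
Let $f$ be one of $\pm\Phi$, $\pm\Theta$. Then $\inf_Df=\inf_{\partial D}f$. If this infimum is attained at a boundary point where $v=w=0$, then the solution is a stream of depth $d$.
\end{lemma}

\begin{proof}
Let $m=\inf_D f$. For a suitable limit solution, the corresponding function $\tilde f\ge m$ takes the value $m$. If it does so at an interior point, it is constant. In either case $m$ is a boundary value of $\tilde f$, and hence a limit of boundary values of $f$.

In the second statement $\nabla f=0$ at the given point, so $f$ is constant by Hopf's lemma. By Lemma \ref{l:grad} and \eqref{delta}, $v=0$ and $b=d-y$ everywhere. Hence $\eta=d$.
\end{proof}

\subsection{General bounds for solutions}

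The next proposition extends to compressible flows the depth bounds of \cite{KN,KKL15}, and it also controls the enthalpy on the bed.

\begin{proposition}\label{p:bounds}
Every solution has $\emin<d_0$ and $\sigma'(\emin)\ge0$. Thus $d_\pm$ are defined and $d_-\le\emin\le d_+$. Moreover,
\[
\emin\le b(x,0)\le\emax,\qquad b(x,0)<d_0\qquad\text{for all } x\in\R .
\]
\end{proposition}

\begin{proof}
Let $d<\emin$ be admissible. We claim that $\Theta\le0$. Otherwise Lemma \ref{l:max} and \eqref{top} give $\sup\Theta=-\sigma'(d)+P(d-\emin)$. Take a limit solution whose surface has height $\emin$ at $x=0$. Its function $\Theta$ attains its maximum at $(0,\emin)$. At this point $v=0$ and $u^2=2(r-\emin)<U^2$, so $\Theta_y<0$ by Lemma \ref{l:grad}. This is impossible at a maximum on the surface, and the claim follows.

In particular $\Theta_y\le0$ on the bed, so $w\le0$ there. Using also \eqref{top} and \eqref{delta}, we obtain
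\begin{equation}\label{low}
T(d)\le P(d)-P(d-\emin),\qquad b(x,0)\ge d .
\end{equation}

Observe that $T(d)\to\infty$ as $d\to d_0$ if $B$ attains its minimum in $(0,Q)$, because $B\in C^2$. Suppose that $\emin\ge d_0$, and let $d\to d_0$ in \eqref{low}. Then $T$ stays bounded, $B(0)>b(x,0)\ge d_0$ and $B(Q)>\emin\ge d_0$. So $B$ attains its minimum nowhere, which is absurd. Hence $\emin<d_0$. Letting $d\to\emin$ in \eqref{low}, we get $\sigma'(\emin)\ge0$ and $b(x,0)\ge\emin$.

Suppose next that $\emax<d<d_0$. The same argument, applied at a highest crest of a limit solution, where $u>U$, gives $\Theta\ge0$ and hence $b(x,0)\le d$. Therefore $b(x,0)\le\emax$ whenever $\emax<d_0$.

It remains to show that $b(x,0)<d_0$, which also gives $b(x,0)\le\emax$ when $\emax\ge d_0$. If $B(0)=d_0$, this follows from \eqref{bern}. If $B(Q)=d_0$, then $\emax<d_0$ because $\inf u>0$, and the previous paragraph applies. Otherwise $T(d)\to\infty$ as $d\to d_0$. For $d$ close to $d_0$, the function $\Theta$ is then positive on the surface. Hence $\Theta\ge0$ in $D$, and $b(x,0)\le d<d_0$.
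\end{proof}

\section{Proof of Theorem \ref{t:BL}}

\subsection{The flow force at crests, troughs and the bed}

\begin{proposition}\label{p:point}
For a solution which is not a stream the following hold.
\begin{itemize}
\item[(a)] If $\eta'(x_0)=0$ and $\eta(x_0)<d_0$, then $\sigma(\eta(x_0))<\FF$.
\item[(b)] $\FF<\sigma(b(x_0,0))$ for every $x_0\in\R$.
\end{itemize}
For every solution, $\sigma(\emin)\le\FF$. If $\emax<d_0$, then also $\sigma(\emax)\le\FF$.
\end{proposition}

\begin{proof}
For (a), take $d=\eta(x_0)$, which is admissible. At the point $(x_0,d)$ we have $v=w=0$. By \eqref{top}, the minimum of $\Phi$ over the surface equals $\FF-\sigma(d)$ and is attained at this point. If $\FF\le\sigma(d)$, it is also the minimum over $\partial D$, since $\Phi=0$ on the bed. By Lemma \ref{l:max} the solution is then a stream, contrary to the assumption.

For (b), take $d=b(x_0,0)$, which is admissible by Proposition \ref{p:bounds}. Now $v=w=0$ at $(x_0,0)$. If $\FF\ge\sigma(d)$, then $\Phi\ge0$ on $\partial D$ by \eqref{top}, while $\Phi(x_0,0)=0$. Again the solution is a stream.

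For the last assertions, take a limit solution whose surface attains the height $\emin$ or $\emax$. If it is a stream, equality holds. Otherwise (a) applies to it.
\end{proof}

\subsection{Proof of parts (i) and (ii)}

Fix $x$ and put $d=b(x,0)$. By Propositions \ref{p:bounds} and \ref{p:point},
\[
d_-\le\emin\le d<d_0,\qquad \sigma(\emin)\le\FF<\sigma(d).
\]
Since $\sigma$ decreases to the right of $d_+$, this forces $\emin<d_+$. In particular $d_-<d_+$. The maximum of $\sigma$ over $[d_-,d_0]$ is $\FF_+$, and $\sigma$ increases on $[d_-,d_+]$. Thus
\begin{equation}\label{chain}
\FF_-\le\sigma(\emin)\le\FF<\sigma(d)\le\FF_+,
\end{equation}
which proves (i).

If we had both $\emax\le d_+$ and $\emax<d_0$, then $d\le\emax$ would give $\sigma(d)\le\sigma(\emax)\le\FF$, contradicting \eqref{chain}. So either $\emax>d_+$ or $\emax\ge d_0$. This gives the statements about $\emax$.

Finally, consider $\Theta$ with the parameter $d_-$. It is admissible if $\emin=d_-$, and in that case \eqref{top} gives
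\begin{equation}\label{theta}
\Theta=P(d_--\eta)\le0\quad\text{on the surface}.
\end{equation}
If $\eta(x_0)=d_-$, then $\Theta$ attains its maximum at $(x_0,d_-)$, where $v=w=0$. By Lemma \ref{l:max} the solution is a stream. This completes the proof of (ii).

\subsection{Proof of part (iii)}

If $\FF=\FF_-$, then $\emin=d_-$ by \eqref{chain}. Conversely, if $\emin=d_-$, then some limit solution attains the height $d_-$. By (ii) it is a stream, so $\FF=\FF_-$.

Suppose that $\eta$ has a limit $\mu$ at one end. The limit solutions at this end have a flat surface, so they are streams by (ii). Hence $\mu\in\{d_-,d_+\}$ and $\FF=\sigma(\mu)$. Since $\FF<\FF_+$, we obtain $\FF=\FF_-$.

It remains to show that $\FF=\FF_-$ implies $\eta(x)\to d_-$ as $x\to+\infty$; the other end is treated in the same way. Let $\mu=\liminf_{x\to+\infty}\eta(x)$. There is a limit solution whose surface has infimum $\mu$. Propositions \ref{p:bounds} and \ref{p:point} give $d_-\le\mu\le d_+$ and $\sigma(\mu)\le\FF_-$. Hence $\mu=d_-$.

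Now fix any $m\in(d_-,d_+)$. By Proposition \ref{p:point}(a), $\eta$ has no critical value in $[d_-,m]$. If $\eta\ge m$ at arbitrarily large $x$, then, since $\mu<m$, there would be a local minimum below $m$ between two such points. So $\eta<m$ for all large $x$. As $m$ is arbitrary, $\eta\to d_-$. \qed

\section{Proofs of Theorem \ref{t:sol} and Corollary \ref{c:froude}}

We use the method of moving planes, as in \cite{CS,Hur}. Throughout this section $d=d_-$. In Sections \ref{s:height} and \ref{s:planes}, $\rho$ denotes the original function on $I$.

\subsection{The height function}\label{s:height}

Following \cite{DJ}, define $h(x,s)$ on $\R\times[0,Q]$ by $h(x,\psi(x,y))=y$. Then $h_x=v/u$ and $h_s=1/(\rho u)$, and $h=0$ for $s=0$. Equations \eqref{Lpsi} and \eqref{bern} become
\begin{alignat}{2}
(1-ku^2)h_{xx}-\frac{2h_x}{h_s}h_{xs}+\frac{1+h_x^2}{h_s^2}h_{ss}&=k-\rho^2B'(s)h_s&\qquad&\text{for } 0<s<Q,\label{heq}\\
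\frac{1+h_x^2}{2\rho(0)^2h_s^2}+h&=r&&\text{for } s=Q.\label{hbc}
\end{alignat}
The speed $q$ is the unique subsonic root of
\[
q\,\rho\bigl(B(s)-h-q^2/2\bigr)=\sqrt{1+h_x^2}\big/h_s .
\]
By \eqref{S1} and the implicit function theorem, $k$, $\rho$ and $u$ are therefore $C^1$ functions of $(s,h,\nabla h)$ near the closure of the set of values that occur.

Let $H(s)$ be the height function of the stream of depth $d$. All limit solutions at infinity coincide with this stream. So $h-H$ and its first and second derivatives tend to zero uniformly as $|x|\to\infty$. By \eqref{stream}, $\Theta=P(d-h)-P(d-H)$. Hence \eqref{theta}, the strong maximum principle and Hopf's lemma give
\begin{equation}\label{elev}
h>H\quad\text{for } s>0,\qquad h_s>H_s\quad\text{for } s=0 .
\end{equation}

For $\lambda\in\R$ put $W_\lambda(x,s)=h(2\lambda-x,s)-h(x,s)$, where $x\ge\lambda$. The reflected function also solves \eqref{heq}, \eqref{hbc}. Thus $W=W_\lambda$ satisfies
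\begin{equation}\label{Weq}
\mathcal M W=0,\qquad \beta_1W_s+\beta_2W_x=W\quad\text{for } s=Q,
\end{equation}
where $\beta_1>0$, and $\mathcal M$ has the principal part of \eqref{heq} and bounded lower order coefficients. As $|x|$ and $|2\lambda-x|$ tend to infinity, the coefficients converge uniformly to those of the linearization at $H$. We denote the limits of $\mathcal M$ and $\beta_1$ by $\mathcal M_0$ and $\beta_0=U^2/H_s|_{s=Q}$.

\begin{lemma}\label{l:far}
There are a positive function $g\in C^2[0,Q]$ and a number $R$ such that, for every $\lambda$, the quotient $W_\lambda/g$ has no negative minimum at a point where $|x|\ge R$ and $|2\lambda-x|\ge R$.
\end{lemma}

\begin{proof}
The relation
\[
P(d)-P(d-H)=t+\int_0^s\frac{ds'}{U(s';d)}
\]
defines a family of solutions of \eqref{heq} with parameters $(d,t)$ near $(d_-,0)$. Its derivatives with respect to $t$ and $d$ lie in the kernel of $\mathcal M_0$. They are
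\[
g_1=\frac1{\rho(d-H)},\qquad g_2=\frac{1}{\rho(d-H)}\Bigl(\rho(d-H)-\rho(d)+\int_0^sU^{-3}\,ds'\Bigr).
\]
The last bracket vanishes at $s=0$ and has the derivative $(1-kU^2)U^{-3}>0$. So $g_2\ge0$. Differentiating $H_s=1/(\rho(d-H)U)$ with respect to $d$, we find at $s=Q$ that
\[
\beta_0g_2'-g_2=(1-kU^2)(1-g_2)=(1-kU^2)\,\frac{\sigma''(d)}{\rho(0)}>0,
\]
because the stream is supercritical. For small $\varepsilon>0$, the function $g_2+\varepsilon g_1$ is positive and the left side above stays positive for it. Let $g$ solve $\mathcal M_0g=-\varepsilon'$ with the same Cauchy data at $s=0$, where $\varepsilon'>0$ is small. Then $g>0$, $\mathcal M_0g<0$ and $\beta_0g'(Q)>g(Q)$. For large $R$, the last two inequalities hold for $\mathcal M$ and $\beta_1$ at the points in question.

Suppose that $W/g$ has a minimum $-\nu<0$ at such a point. Then $x>\lambda$ and $s>0$, since $W$ vanishes for $x=\lambda$ and for $s=0$. If $s<Q$, we obtain $0=\mathcal MW\ge-\nu\mathcal Mg>0$. If $s=Q$, then $W_x=0$ and $0=\beta_1W_s-W\le-\nu(\beta_1g'-g)<0$. Both are impossible.
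\end{proof}

The next lemma relies on a version of Serrin's corner lemma \cite{Serrin}, whose short proof we include.

\begin{lemma}\label{l:strict}
Suppose that $W_\lambda\ge0$ and $W_\lambda\not\equiv0$. Then $W_\lambda>0$ for $x>\lambda$, $s>0$, and $\partial_sW_\lambda>0$ for $x>\lambda$, $s=0$. Moreover, $h_x(\lambda,s)<0$ for $0<s\le Q$, and $h_{xs}(\lambda,0)<0$.
\end{lemma}

\begin{proof}
The strong maximum principle gives $W>0$ in the interior. At a zero of $W$ with $s=Q$ and $x>\lambda$ we would have $W_x=0$, and then $W_s=0$ by \eqref{Weq}. This contradicts Hopf's lemma. The same lemma gives $W_s>0$ on the bed, and $W_x=-2h_x>0$ for $x=\lambda$, $0<s<Q$.

Consider a corner of the half-strip at which $h_x=0$. The principal coefficients of $\mathcal M$ are Lipschitz, and the mixed one vanishes at this corner. After reflecting and rescaling the axes, we have coordinates $X,Y\ge0$, with polar coordinates $(\varrho,\theta)$, in which the principal part at the corner is the Laplacian. Put
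\[
Z=XY+\varrho^{5/2}\zeta(\theta),\qquad \zeta''+\tfrac{25}4\zeta=1,\qquad \zeta(0)=\zeta(\pi/2)=0 .
\]
Then $\mathcal MZ=\varrho^{1/2}+O(\varrho)$. On a small quarter disc, $\mathcal MZ>0$ and the maximum principle holds for $\mathcal M$. By the preceding paragraph, $W\ge\varepsilon Z$ on the boundary of the quarter disc for some $\varepsilon>0$, and hence inside. Therefore $W$ is not $o(\varrho^2)$.

Since $W$ is odd in $x-\lambda$, its only derivatives of order at most two that can be nonzero at a corner are $W_x=-2h_x$ and $W_{xs}=-2h_{xs}$. At the lower corner $h_x=0$, and we conclude that $h_{xs}<0$. If $h_x=0$ at the upper corner, then differentiation of \eqref{hbc} gives $h_{xs}=0$ there. So $W=o(\varrho^2)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:sol}}\label{s:planes}

Since $W_\lambda\to0$ as $x\to\infty$, the quotient $W_\lambda/g$ attains a negative minimum unless $W_\lambda\ge0$. By Lemma \ref{l:far}, such a minimum lies where $|x|<R$ or $|2\lambda-x|<R$.

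By \eqref{elev}, there is $c_0>0$ such that $h-H\ge c_0s$ for $|x|\le R$. If $\lambda>R$ is large, then $h-H\le c_0s/2$ for $x\ge\lambda$. Hence $W_\lambda\ge0$ where $|2\lambda-x|<R$, and therefore everywhere.

Let $\lambda_*$ be the infimum of those $\lambda$ for which $W_\mu\ge0$ for all $\mu\ge\lambda$. It is finite. Indeed, otherwise $\eta$ would be nonincreasing, whereas $\eta>d$ and $\eta\to d$ as $x\to-\infty$. Clearly $W_{\lambda_*}\ge0$.

Suppose that $W_{\lambda_*}\not\equiv0$. There are $\lambda_j\uparrow\lambda_*$ such that $W_{\lambda_j}/g$ has a negative minimum at some point $(x_j,s_j)$. These points are bounded, so we may assume that they converge to a point $(\bar x,\bar s)$. By Lemma \ref{l:strict}, $h_x\le0$ for all $s$ and all $x$ near $\lambda_*$. Since $W_{\lambda_j}(x_j,s_j)<0$, this excludes $\bar x=\lambda_*$. Thus $\bar x>\lambda_*$ and $W_{\lambda_*}(\bar x,\bar s)=0$, so $\bar s=0$. But then $\partial_s(W_{\lambda_j}/g)$ vanishes at $(x_j,s_j)$ for large $j$. In the limit $\partial_sW_{\lambda_*}(\bar x,0)=0$, contradicting Lemma \ref{l:strict}.

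Hence $h$ is even about $x=\lambda_*$, which gives the symmetry of the flow. For $\lambda>\lambda_*$ we have $W_\lambda\not\equiv0$, since two axes of symmetry would make $\eta$ periodic. Lemma \ref{l:strict} then gives $h_x(\lambda,s)<0$ for $s>0$. As $v=uh_x$, the proof is complete. \qed

\subsection{Proof of Corollary \ref{c:froude}}

We know that $F>1$. For the upper bound we evaluate the flow force under the crest, as in \cite{Starr,KP}. Let $c$ be the speed of the stream of depth $d$. Then $r=d+c^2/2$ and $Q=cP(d)$. Since $u>0$ at the crest, $a<c^2/2$. Put
\[
t=a-\frac{a^2}{2c^2}\in(0,a),
\]
and consider $\Phi$ with the admissible parameter $d+t$. For this parameter $U=c-a/c$.

By Theorem \ref{t:sol}, $v=0$ on the vertical line through the crest. Lemma \ref{l:grad} shows that $\Phi_y\ge0$ on this line, so $\Phi\ge0$ at the crest. As $\FF=\sigma(d)$, formula \eqref{top} gives
\[
0\le\sigma(d)-\sigma(d+t)+\Pi(t-a)=aP(d)-\bigl[\Pi(d+t)-\Pi(d)\bigr]+\Pi(t-a).
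\]
Because $\rho$ is nondecreasing and $t-a<0$,
\[
\Pi(d+t)-\Pi(d)\ge P(d)t+\tfrac12\rho(d)t^2,\qquad \Pi(t-a)\le\tfrac12\rho(d)(a-t)^2 .
\]
After division by $\rho(d)/2$ we obtain
\[
0\le2\ell(a-t)+a^2-2at=\frac{a^2}{c^2}\,(\ell+a-c^2).
\]
Thus $c^2\le\ell+a$. Together with $2a<c^2$ this gives $a<\ell$, and hence $F^2\le1+a/\ell<2$. \qed

\end{document}
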